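\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage}
\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\Oz}{\mathbf{Oz}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\an}{_{\mathrm{an}}}
\newcommand{\anexp}{_{\mathrm{an,exp}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Th}{Th}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{openq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
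\newtheorem{remark}{Remark}[section]

\title{Surcomplex Exponential Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In response to the question of whether the surcomplex numbers $\No[i]$ carry a good exponential function, Ehrlich and Kaplan used the omnific integers to define a canonical one. We show that it violates Zilber's axiom of \emph{exponential-algebraic closedness}: an explicit free and rotund variety of dimension four has no exponential point. The weak arithmetic of the omnific integers is not to blame, since every integer part of $\No$ has an isomorphic copy for which the axiom fails. Consequently, the axiom does not follow from the complete theories of $\R\anexp$ and $(\R\an,\Z)$ taken together. We also answer a question of Ehrlich and Kaplan by showing that the initial embeddings of a single field into $\No$ can give rise to continuum many elementarily inequivalent complex exponentials. Finally, we show that a sine on $\No$ for which the elementary functions have the intermediate value property exists under global choice, but cannot be obtained in $\mathrm{ZF+DC}$.
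\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

J. H. Conway's field $\No$ of surreal numbers~\cite{CO} is real closed, so the field $\No[i]$ of \emph{surcomplex numbers} is algebraically closed. Kruskal and Gonshor~\cite{GO} supplied $\No$ with an exponential function. Van den Dries and Ehrlich~\cite{vdDE} proved that $\No$, with this function and the restricted analytic functions, is an elementary extension of $\R\anexp$. One would like $\No[i]$ to stand in a comparable relation to the complex exponential field $\C_{\exp}$. At Oberwolfach in 2016 it was asked whether there is a good way to define sine and cosine on $\No$ and an exponential on $\No[i]$~\cite[page 3315]{BEK}.

Ehrlich and Kaplan~\cite{EK} approached this question through the simplicity hierarchy of $\No$. A subclass of $\No$ is \emph{initial} if it contains every number simpler than one of its members. A \emph{trigonometric-exponential field} is a model of the theory of the real field with $\exp$, the restriction of $\sin$ to $[0,2\pi]$, and constants for the reals. They proved the following, where $\Oz$ is the ring of omnific integers.

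\begin{proposition}[\cite{EK}, \S10]\label{EK1}
Every trigonometric-exponential field has an initial elementary embedding into $\No$.
\end{proposition}

\begin{proposition}[\cite{EK}, \S11]\label{EK2}
An initial trigonometric-exponential subfield $K$ of $\No$ has exactly one initial integer part, namely $\Oz\cap K$. It determines an exponential on $K[i]$ with kernel $2\pi i(\Oz\cap K)$.
\end{proposition}

They call this exponential \emph{canonical}, and they credit the use of $\Oz$ to Kruskal. Their question of whether Proposition~\ref{EK1} holds for all models of real exponentiation has since been answered affirmatively by Freni~\cite{F}. They also asked whether the exponentials on $K[i]$ coming from different initial embeddings of $K$ are isomorphic, or at least elementarily equivalent. To our knowledge this has remained open, as has the question of which systems of equations the canonical exponential solves.

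The standard test for an exponential on an algebraically closed field is Zilber's axiom of \emph{exponential-algebraic closedness}~\cite{Z}, recalled in \S\ref{sec:V}. Roughly, it says that a system of exponential-polynomial equations has a solution unless there is a formal reason why it should not. Zilber conjectured that $\C_{\exp}$ satisfies it, and Bays and Kirby~\cite{BK} showed that this would imply the quasiminimality of $\C_{\exp}$. Cases of the conjecture have been proved by geometric and analytic methods, among others by Brownawell and Masser~\cite{BrM}, Mantova and Masser~\cite{MM}, and Gallinaro~\cite{Ga}. Kirby and Zilber~\cite{KZ} studied abstract exponential fields that satisfy the axiom and have a nonstandard kernel.

Our main result is that surcomplex exponentiation fails this test. For the canonical exponential, the system
\[
(z_0+1)e^{z_0}=z_0-1,\qquad z_1=\omega(1-z_0^2),\qquad z_2=ie^{z_1},\qquad (e^{z_2}-1)e^{z_3}=1
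\]
has no solution, although the axiom requires one (Theorem~\ref{T1}). It has been known since~\cite{CO} that $\Oz$ is a poor model of arithmetic, since $\sqrt2$ is a quotient of omnific integers. This, however, is not the cause. We show that \emph{every} integer part of $\No$, even a model of true arithmetic, can be moved by an automorphism respecting the restricted analytic functions to one for which the axiom fails (Theorem~\ref{T2}). This limits how Zilber's conjecture could be proved: it is not a consequence of $\Th(\R\anexp)\cup\Th(\R\an,\Z)$ (Corollary~\ref{barrier}).

In \S\ref{sec:dep} we answer the question of Ehrlich and Kaplan negatively. One field can have continuum many initial embeddings whose exponentials are pairwise elementarily inequivalent, which is the largest number possible. In \S\ref{sec:choice} we return to the Oberwolfach question, taking ``good'' to mean that the elementary functions have the intermediate value property. In this sense the canonical sine is not good. A good sine exists, but none can be obtained without a substantial use of choice. We do not decide Zilber's conjecture for $\C$ itself, nor whether some other exponential on $\No[i]$ satisfies his axiom.

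Several ingredients are borrowed. That the first equation above has only imaginary solutions is an instance of the classical Hermite--Biehler argument. The freedom to alter a real exponential at infinite arguments, used in \S\ref{sec:any}, is familiar from~\cite{K}. The truncation arguments of \S\ref{sec:dep} follow~\cite{DMM1,EK}. The use of the Baire property to exclude explicit constructions on $\No$ is modeled on the work of Costin, Ehrlich and Friedman on integration~\cite{CEF}.

Except where noted in \S\ref{sec:choice}, we work in NBG with Global Choice. A proper class structure is regarded as an elementary extension of a set structure when it is the union of an elementary chain of sets beginning with that structure.

\section{Preliminaries I: surreal numbers}

Every surreal $a$ has a unique normal form $\sum_{\alpha<\beta}r_\alpha\fm_\alpha$. Here the $r_\alpha$ are nonzero reals and $(\fm_\alpha)$ is a strictly decreasing sequence of \textbf{leaders}, that is, numbers of the form $\omega^y$. The $\fm_\alpha$ make up the \textbf{support} $\supp a$, and the sums $\sum_{\alpha<\gamma}r_\alpha\fm_\alpha$ with $\gamma\le\beta$ are the \textbf{truncations} of $a$. We call $a$ \textbf{purely infinite} if every member of $\supp a$ is infinite. Each $a$ is uniquely $a_\infty+r+\epsilon$ with $a_\infty$ purely infinite, $r$ real and $\epsilon$ infinitesimal. It belongs to $\Oz$ when $r\in\Z$ and $\epsilon=0$. In particular, every purely infinite number lies in $2\pi\Oz$.

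We write $\cO$ for the finite surreals and $\fo$ for the infinitesimals. The relation $a\preceq b$ means $a\in\cO b$, with $\prec$ and $\asymp$ derived from it as usual. For a set-sized group $\fM$ of leaders, $\R((\fM))$ is the field of surreals with support in $\fM$. Iterates of $\exp$ and $\log$ are written $\exp_k$ and $\log_k$.

\begin{proposition}[\cite{GO}, Chapter 10; see also \cite{ADH}, \S1]\label{gonshor}
The function $\exp$ maps the purely infinite numbers onto the leaders, and
\[
\exp(a_\infty+r+\epsilon)\ =\ \exp(a_\infty)\,e^r\sum_n\epsilon^n/n!.
\]
For each ordinal $\alpha$ we have $\log\omega^{\omega^{-\alpha}}=\omega^{\omega^{-(\alpha+1)}}$.
\end{proposition}

Let $L\an$ be the language of ordered rings with symbols for all restricted analytic functions, including the real constants. Put $T\an=\Th(\R\an)$ and $T\anexp=\Th(\R\anexp)$. A subfield of $\No$ is \textbf{analytically closed} if it is real closed, contains $\R$, and is closed under the restricted analytic functions. These are evaluated in $\No$ by means of Taylor series.

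\begin{proposition}[\cite{DMM,vdDE}; for (iv), \cite{DMM1} and \cite{EK}, Lemma 10.2]\label{dmm}\
\begin{enumerate}[(i)]
\item $T\anexp$ is o-minimal. It is axiomatized by $T\an$ and the following statements: $\exp$ is an isomorphism from the ordered additive group onto the group of positive elements; it agrees with the restricted exponential on $[-1,1]$; and $\exp x>x^n$ for $x>n^2$.
\item $\No\models T\anexp$. An analytically closed subfield of $\No$ is an elementary $L\an$-substructure. If it is also closed under $\exp$ and $\log$, it is an elementary substructure in the full language.
\item If $\fM$ is divisible, then $\R((\fM))$ is analytically closed.
\item The smallest analytically closed subfield containing a truncation closed set is truncation closed.
\end{enumerate}
\end{proposition}

Call an ordered class \textbf{full} if, whenever $A<B$ are sub\emph{sets} of it, some element lies strictly between them. The class $\No$ is full. In particular, every set of infinitesimals has an infinitesimal strict upper bound. The following is a standard back-and-forth argument; compare~\cite{E}.

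\begin{lemma}\label{baf}
Let $M$ and $M'$ be full models of $T\anexp$, and let $a\in M$ and $a'\in M'$ be positive and infinite. Then some isomorphism $M\to M'$ sends $a$ to $a'$.
\end{lemma}
\begin{proof}
By o-minimality, an isomorphism between set-sized elementary substructures extends to the definable closure of one more element, which may be sent to any realization of the corresponding cut. Fullness supplies such realizations in both directions. Begin with the identity on $\R$, send $a$ to $a'$, and continue along enumerations of $M$ and $M'$ indexed by $\On$.
\end{proof}

\section{Preliminaries II: surcomplex exponentials}

Let $K$ be a trigonometric-exponential field. An \textbf{additive integer part} of $K$ is a subgroup $G\ni1$ such that each element of $K$ is uniquely $g+t$ with $g\in G$ and $0\le t<1$. It is an \textbf{integer part} if it is also a ring. Applying the definition to $g/n$ shows that $G$ is the disjoint union of the cosets $j+nG$ with $0\le j<n$.

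For $a\in K$, $g\in G$ and $0\le t<1$, put
\[
\chi_G\big(2\pi(g+t)\big):=\cos2\pi t+i\sin2\pi t,\qquad E_G(a+bi):=\exp(a)\,\chi_G(b).
\]
By the addition formulas, $E_G:K[i]\to K[i]^\times$ is a surjective homomorphism. It extends complex exponentiation, has kernel $2\pi iG$, and satisfies $|E_G(z)|=\exp(\operatorname{Re}z)$.

Conversely, let $E$ be a homomorphism that satisfies this last identity and is given by the usual formula when $0\le\operatorname{Im}z\le 2\pi$. Then $E=E_G$ for $G=\{b\in K:E(2\pi ib)=1\}$. So the $E_G$ are exactly the exponentials considered in~\cite[\S11]{EK}. For initial $K\subseteq\No$, the canonical one is $E_{\Oz\cap K}$.

The next fact is folklore.

\begin{proposition}\label{hyper}
There is an integer part $Z^*$ of $\No$ such that $(\No,Z^*)$ is an elementary extension of $(\R\anexp,\Z)$. In particular, $(\No[i],E_{Z^*})$ is an elementary extension of $\C_{\exp}$.
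\end{proposition}
\begin{proof}
Form a continuous elementary chain indexed by $\On$, beginning with $(\R\anexp,\Z)$, in which each successor realizes all cuts in its predecessor. The union is full, so by Lemma~\ref{baf} its reduct is isomorphic to $\No$. Transport its integer part along the isomorphism.
\end{proof}

\section{A family of free and rotund varieties}\label{sec:V}

Let $F$ be an algebraically closed field of characteristic zero, and let $V\subseteq F^n\times(F^\times)^n$ be an irreducible variety, with coordinates $(z,w)$. We say $V$ is \textbf{free} if no nontrivial $\Z$-linear combination of the $z_j$, and no nontrivial Laurent monomial in the $w_j$, is constant on $V$. We say $V$ is \textbf{rotund} if, for each integer $r\times n$ matrix $M$ of rank $r$, the image of $V$ under $(z,w)\mapsto(Mz,w^M)$ has dimension at least $r$.

\begin{definition}[Zilber]
Let $E:F\to F^\times$ be a homomorphism. An \textbf{exponential point} of $V$ is a point $(z,w)\in V$ with $w_j=E(z_j)$ for all $j$. We call $(F,E)$ \textbf{exponentially-algebraically closed} if every free and rotund variety has an exponential point.
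\end{definition}

Fix $i\in F$ with $i^2=-1$. For $m\ge1$ and $\lambda\in F^\times$, let $V_m(\lambda)$ be the variety in the coordinates $z_0,\dots,z_{m+2}$ and $w_0,\dots,w_{m+2}$ defined by
\begin{gather*}
(z_0+1)w_0=z_0-1,\qquad z_1=\lambda(1-z_0^2),\qquad z_{j+1}=w_j\quad(1\le j<m),\\
z_{m+1}=iw_m,\qquad (w_{m+1}-1)w_{m+2}=1.
\end{gather*}

\begin{lemma}\label{rotund}
$V_m(\lambda)$ is irreducible of dimension $m+3$, free and rotund.
\end{lemma}
\begin{proof}
The functions $z_0,w_1,\dots,w_{m+1},z_{m+2}$ identify $V_m(\lambda)$ with a dense open subset of affine $(m+3)$-space. In terms of them, the additive coordinates are
\[
z_0,\quad\lambda(1-z_0^2),\quad w_1,\ \dots,\ w_{m-1},\quad iw_m,\quad z_{m+2}.
\]
These are linearly independent modulo constants, even over $F$. The multiplicative coordinates are
\[
\frac{z_0-1}{z_0+1},\quad w_1,\ \dots,\ w_{m+1},\quad\frac1{w_{m+1}-1},
\]
and these are multiplicatively independent modulo constants. So the variety is free.

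Consider the forms $\theta_j:=dz_j-dw_j/w_j$ on $V_m(\lambda)$. Their matrix with respect to $dz_0,dw_1,\dots,dw_{m+1},dz_{m+2}$ is triangular, with diagonal
\[
1-\frac2{z_0^2-1},\quad-\frac1{w_1},\ \dots,\ -\frac1{w_{m+1}},\quad1.
\]
So they are linearly independent over the function field. For $M$ of rank $r$, the $r$ independent forms $\sum_jM_{kj}\theta_j$ are pulled back from the image under $M$. That image therefore has dimension at least $r$.
\end{proof}

Now let $K$ be a trigonometric-exponential field, and define
\[
\phi(u)\ :=\ u-2\arccot u\qquad(u\in K),
\]
where $\arccot$ takes values in $(0,\pi)$. Then $\phi$ is an increasing bijection of $K$, with
\[
1<\phi'\le3,\qquad|\phi(u)-u|<2\pi,\qquad\phi(-u)=-\phi(u)-2\pi.
\]

\begin{lemma}\label{points}
Let $G$ be an additive integer part of $K$ and let $\lambda\in K^\times$. Then $V_m(\lambda)$ has an exponential point in $(K[i],E_G)$ if and only if there is $u\in K$ with
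\[
\phi(u)\in2\pi G\qquad\text{and}\qquad\exp_m\big(\lambda(1+u^2)\big)\notin2\pi G.
\]
\end{lemma}
\begin{proof}
Consider the equation $(z_0+1)E_G(z_0)=z_0-1$. If $\operatorname{Re}z_0>0$, then $|E_G(z_0)|>1$ and $|z_0+1|>|z_0-1|$, so it fails. If $\operatorname{Re}z_0<0$, both inequalities are reversed and it fails again. Thus $z_0=iu$ with $u\in K$. Since
\[
\frac{iu-1}{iu+1}\ =\ \chi_G(2\arccot u),
\]
the equation holds exactly when $\phi(u)\in2\pi G$.

At an exponential point, the remaining equations give successively $z_1=\lambda(1+u^2)$, then $w_m=\exp_m(z_1)$, and then $w_{m+1}=\chi_G(w_m)$. As $E_G$ is surjective, the last equation can be solved for $z_{m+2}$ exactly when $w_{m+1}\ne1$, that is, when $w_m\notin2\pi G$.
\end{proof}

\begin{remark}\label{real}
Take $K=\R$ and $u_k:=\phi^{-1}(2\pi k)$ for $k\in\Z$. Lemma~\ref{points} shows that Zilber's conjecture has an arithmetic consequence: for no $m\ge1$ and real $\lambda>0$ are all the numbers $\frac1{2\pi}\exp_m(\lambda(1+u_k^2))$ integers. We know of no proof of this statement. The next two sections show that its surreal analogue is false.
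\end{remark}

\section{The canonical exponential is not exponentially-algebraically closed}

\begin{theorem}\label{T1}
The free and rotund variety $V_1(\omega)$ has no exponential point in $(\No[i],E_{\Oz})$. Hence, if $K$ is any non-Archimedean initial trigonometric-exponential subfield of $\No$, then $K[i]$ with its canonical exponential is not exponentially-algebraically closed.
\end{theorem}
\begin{proof}
Let $u\in\No$ satisfy $\phi(u)=2\pi k$ with $k\in\Oz$, and put $b:=\omega(1+u^2)$. By Lemma~\ref{points}, it suffices to show that $\exp b$ is purely infinite.

Let $\fn$ be the largest member of $\{\omega\}\cup\supp k$, and let $\fM$ be the divisible group of leaders generated by that set. Since $k$ is omnific, the generators all lie between $1$ and $\fn$. So each member of $\fM$ is at least $\fn^{-N}$ for some $N\in\N$.

By Proposition~\ref{dmm}, $\R((\fM))$ is an elementary $L\an$-substructure of $\No$. It contains $k$ and $\omega$, and $\phi$ is $L\an$-definable, so it contains $u$ and $b$. Write $b=b_\infty+r+\epsilon$. Then $\epsilon\in\R((\fM))$, and so $e^r\exp\epsilon\in\R((\fM))$. By Proposition~\ref{gonshor}, every member of the support of $\exp b$ is therefore at least $\exp(b_\infty)\fn^{-N}$ for some $N$.

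From $|u-2\pi k|<2\pi$ and $b\ge\omega$ we get $b\succeq\fn$. Hence, for every $N$,
\[
\exp(b_\infty)\ \asymp\ \exp b\ \succ\ b^N\ \succeq\ \fn^N.
\]
So every member of the support of $\exp b$ is infinite, as required.

For the second assertion, note that $K$ contains $\omega$, the simplest positive infinite number. The canonical exponential of $K[i]$ is the restriction of $E_{\Oz}$.
\end{proof}

With Proposition~\ref{EK1}, this shows that every non-Archimedean trigonometric-exponential field has an integer part for which Zilber's axiom fails. That integer part is even exponential in the sense of Ressayre~\cite{R}: if $n\in\Oz$ is positive and infinite, then $2^n$ is a real multiple of an infinite leader.

\section{Arbitrary integer parts}\label{sec:any}

In this section we prove the following.

\begin{theorem}\label{T2}
Let $G$ be an additive integer part of $\No$. There is an $L\an$-automorphism $\sigma$ of $\No$ such that $V_2(\omega)$ has no exponential point in $(\No[i],E_{\sigma(G)})$.
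\end{theorem}

We keep $G$ fixed and perturb the real exponential instead; Lemma~\ref{baf} will then undo the perturbation. Put
\[
U:=\{u\in\No:u\ge0,\ \phi(u)\in2\pi G\},\qquad b_u:=\omega(1+u^2)\quad(u\in U).
\]
Since $\phi'\le3$, distinct members of $U$ differ by more than $2$. So the $b_u$ are positive and infinite, and any two of them differ by an infinite amount.

\subsection{Corrections}
Call a $\Q$-subspace $D\subseteq\No$ \textbf{small} if $\cO\subseteq D$ and the purely infinite members of $D$ form a set. A \textbf{correction} is a $\Q$-linear map $\eta:D\to\fo$ that vanishes on $\cO$, where $D$ is small. It is determined by its restriction to that set, so corrections may be treated as sets.

Given a correction $\eta$ with domain $D$, the class $U_\eta:=\{u\in U:b_u\in D\}$ is a set. For $u\in U_\eta$ put
\[
a_u\ :=\ \exp\big(b_u+\eta(b_u)\big).
\]
We say $u$ is \textbf{settled} if $a_u\in D$ and $\exp(a_u+\eta(a_u))\in2\pi G$. We say $\eta$ is \textbf{sound} if the family of the $a_u$, for unsettled $u\in U_\eta$, is $\Q$-linearly independent over $D$.

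Extending $\eta$ does not change $a_u$, and a settled $u$ remains settled. The zero map on $\cO$ is sound. A union of a set-indexed chain of sound corrections is sound, because linear dependence has finite character.

\begin{lemma}\label{extend}
Every sound correction has a sound extension whose domain contains a given $x\in\No$.
\end{lemma}
\begin{proof}
Let $\eta:D\to\fo$ be sound. Let $P$ be the small subspace spanned by $D$ and the $a_u$ with $u\in U_\eta$ unsettled. We first assume that either $x\notin P$, or $x=a_v$ for an unsettled $v$. In both cases $x\notin D$. Put $D':=D+\Q x$ and $P':=P+\Q x$. For $t\in\fo$, let $\eta_t:D'\to\fo$ be the extension of $\eta$ with $\eta_t(x)=t$.

Let $N$ be the set of $u\in U$ with $b_u\in D'\setminus D$. For $u\in N$, write $b_u=d_u+q_ux$ with $d_u\in D$ and $q_u\in\Q^\times$. The value of $a_u$ for $\eta_t$ is then
\[
a_u(t)\ =\ c_u\exp(q_ut),\qquad\text{where }c_u:=\exp\big(b_u+\eta(d_u)\big).
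\]
The $c_u$ are infinite, and they lie in pairwise distinct Archimedean classes.

\textbf{Claim:} There is $t_0\in\fo$ such that, for all $t\in\fo$ with $t\ge t_0$, the family $(a_u(t))_{u\in N}$ is $\Q$-linearly independent over $P'$.

Let $h(t)$ be a nontrivial finite $\Q$-linear combination of the $a_u(t)$, and let $c$ be the largest $c_u$ that occurs in it. Since $q_u\ne0$, we have $h'(t)\asymp c$ for all $t\in\fo$. By the mean value theorem,
\[
h(t)-h(t')\ \asymp\ c\,(t-t')\qquad(t,t'\in\fo).
\]
Fix a purely infinite $p\in P'$. Any two $t,t'\in\fo$ with $h(t),h(t')\in p+\cO$ satisfy $t-t'\preceq1/c$. So if $t'$ is one such point, all of them lie below the infinitesimal $t'+c^{-1/2}$. The pairs $(h,p)$ form a set, and we take $t_0\in\fo$ above all the resulting bounds. This proves the claim.

Suppose $x\notin P$, and take $t=t_0$. The old unsettled $a_u$ are independent over $D'$, and together with $D'$ they span $P'$. The new ones are independent over $P'$. So $\eta_t$ is sound.

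Suppose $x=a_v$. Put $y:=\exp(x+t_0)$, an infinite number. Choose $g\in G$ with $y\le2\pi g<y+2\pi$, and take $t:=\log(2\pi g)-x$. Then
\[
t_0\ \le\ t\ \le\ t_0+2\pi/y,
\]
so $t\in\fo$, and $v$ is settled for $\eta_t$. The other old unsettled $a_u$ are independent over $D'$, and together with $D'$ they span $P'=P$. The new ones are independent over $P'$. So $\eta_t$ is sound in this case too.

Finally, an arbitrary $x\in P$ lies in the span of $D$ and finitely many unsettled $a_v$. We settle these one at a time, using the second case.
\end{proof}

\subsection{The perturbed exponential}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Lemma~\ref{extend} along an enumeration of $\No$ indexed by $\On$. This gives a chain of sound corrections whose union is a $\Q$-linear map $\eta:\No\to\fo$ vanishing on $\cO$. Define
\[
e(x)\ :=\ \exp\big(x+\eta(x)\big).
\]
Let $u\in U$. At some stage both $b_u$ and $a_u$ belong to the domain, and soundness then forces $u$ to be settled. Thus
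\begin{equation}\label{coinc}
e\big(e(\omega(1+u^2))\big)\in2\pi G\qquad\text{whenever }\phi(u)\in2\pi G.
\end{equation}
Negative $u$ are covered because $\phi(-u)=-\phi(u)-2\pi$.

The map $x\mapsto x+\eta(x)$ is additive and preserves signs. Its inverse is $x\mapsto x-\eta(x)$, since $\eta\circ\eta=0$. So $e$ is an isomorphism from the ordered additive group of $\No$ onto $\No^{>0}$. Moreover, $e=\exp$ on $\cO$, and $e(x)\asymp\exp x$ for all $x$. By Proposition~\ref{dmm}(i), the $L\an$-structure $\No$ expanded by $e$ is a model of $T\anexp$.

Lemma~\ref{baf} now gives an $L\an$-automorphism $\sigma$ of $\No$ with $\sigma(\omega)=\omega$ and $\sigma\circ e=\exp\circ\,\sigma$. It fixes $\pi$ and commutes with $\phi$. Applying it to~\eqref{coinc}, we find that $\exp_2(\omega(1+u^2))\in2\pi\sigma(G)$ whenever $\phi(u)\in2\pi\sigma(G)$. Lemma~\ref{points} completes the proof.
\end{proof}

Let $T$ be the union of $\Th(\R\anexp)$ and $\Th(\R\an,\Z)$, in the language $L\an\cup\{\exp,Z\}$. In every model $(K,Z)$ of $T$, the ring $Z$ is an integer part of $K$ and is elementarily equivalent to $\Z$.

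\begin{corollary}\label{barrier}
There is a model $(K,Z)$ of $T$ such that $(K[i],E_Z)$ is not exponentially-algebraically closed.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{T2} to the ring $Z^*$ of Proposition~\ref{hyper}. Since $\sigma$ is an $L\an$-automorphism, $(\No,\sigma(Z^*))$ is a model of $T$. For a model that is a set, take a substructure containing $\omega$ that is elementary for each of the two reducts.
\end{proof}

\begin{remark}
The structure $(\R\an,\Z)$ does define real exponentiation, but $T$ does not assert that the function so defined is $\exp$. Corollary~\ref{barrier} says that a proof of Zilber's conjecture must use some such link between the integers and the values of $\exp$ at large arguments. The first-order theories of the two, taken separately, do not suffice.
\end{remark}

\section{Dependence on the initial embedding}\label{sec:dep}

For an initial embedding $\imath:K\to\No$ of a trigonometric-exponential field, let $\exp_\imath$ be the exponential on $K[i]$ given by the integer part $\imath^{-1}(\Oz)$. The following answers the last open question of~\cite[\S11]{EK}.

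\begin{theorem}\label{T3}
There is a trigonometric-exponential field $K$ with continuum many initial embeddings $\imath:K\to\No$ such that the exponential fields $(K[i],+,\cdot,\exp_\imath)$ are pairwise elementarily inequivalent.
\end{theorem}

\subsection{What the exponential defines}
For positive infinite $a,b$, write $a\ll b$ if $\exp_k(a)<b$ for all $k$. We say that $a$ and $b$ have the same \textbf{exponential class} if neither $a\ll b$ nor $b\ll a$.

\begin{proposition}\label{define}
Let $K$ be a non-Archimedean, truncation closed trigonometric-exponential subfield of $\No$. The following are definable in $(K[i],+,\cdot,E_{\Oz\cap K})$, by parameter-free formulas that do not depend on $K$:
\begin{enumerate}[(i)]
\item the class $J$ of purely infinite members of $K$, and its ordering;
\item the class $\Lambda$ of infinite leaders in $K$;
\item the relation $\fm\in\supp f$, for $\fm\in\Lambda$ and $f\in J$;
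\item the relation $\ll$ on $\Lambda$;
\item the field $\R$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $K$ is truncation closed and contains $\R$, it contains the support of each of its members. The ring $Z:=\Oz\cap K$ consists of the $z$ that multiply the kernel into itself. An element $a\in Z$ is purely infinite exactly when $\sqrt2a\in Z$, that is, when $b^2=2a^2$ for some $b\in Z$. By Proposition~\ref{gonshor}, $\Lambda=J\cap\exp(J)$, and an element $a\in J$ is positive exactly when $\exp a\in J$. This gives (i) and (ii).

For $h\in J$ and $\fm\in\Lambda$, we have $h\prec\fm$ if and only if $-\fn<h<\fn$ for some $\fn\in\Lambda$ with $\fn<\fm$. Here we use that $\Lambda$ is closed under products and square roots. Now $\fm\notin\supp f$ if and only if $f-g\prec\fm$ for some $g\in\fm J$. This gives (iii).

For (iv), we claim that $\fn\le\exp_k(\fm)$ for some $k$ if and only if there is $f\in J$ such that
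\[
\fm\in\supp f,\qquad\text{and}\qquad\exp\fp\in\supp f\ \text{ for all }\fp\in\supp f\text{ with }\fp<\fn.
\]
If $k$ is least with $\fn\le\exp_k(\fm)$, take $f=\fm+\exp\fm+\dots+\exp_k\fm$. The converse holds because a support contains no infinite increasing sequence.

For (v), suppose $cJ\subseteq J$. Then $c\in K$. If $\supp c$ contained an infinitesimal leader $\fn$, then $1/\fn\in J$ while $c/\fn\notin J$. So $\{c:cJ\subseteq J\}$ is the ring $J+\R$, whose units are the nonzero reals.
\end{proof}

By (v), none of these exponential fields is quasiminimal.

\subsection{Fields with prescribed infinite sums}
For a set $X\subseteq\No$, let $\langle X\rangle$ be the definable closure of $X$ in $\No\models T\anexp$. It contains $\R$.

\begin{lemma}\label{classes}
Let $b_1\ll\dots\ll b_n$ be positive and infinite. The type of $(b_1,\dots,b_n)$ depends only on $n$, and each positive infinite member of $\langle b_1,\dots,b_n\rangle$ has the exponential class of some $b_j$.
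\end{lemma}
\begin{proof}
Each unary function definable in $\R\anexp$ is eventually bounded by some $\exp_k$~\cite{vdDM}. The bound is uniform in a definable family $f(a,t)$. Indeed, by cell decomposition we may assume that $a$ ranges over a cell and that $f$ is continuous for $t>\tau(a)$, with $\tau$ continuous. Exhaust the cell by a definable increasing family of compact sets $C_t$. Then the single function
\[
t\ \longmapsto\ \max\big\{|f(a,t)|:a\in C_t,\ \tau(a)+1\le t\big\}
\]
eventually bounds each $|f(a,\cdot)|$.

It follows that if $M$ is an elementary substructure of $\No$ and $b>M$, then each member of $\langle M\cup\{b\}\rangle$ lies below some $\exp_k(b)$. By induction, $b_{j+1}>\langle b_1,\dots,b_j\rangle$ for all $j<n$. By o-minimality this determines the type, and it shows that the $b_j$ are independent with respect to definable closure. An element of a further exponential class would give $n+1$ independent elements in the closure of $n$ elements, which is impossible.
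\end{proof}

Put $\eta_n:=\omega^{\omega^{-\omega n}}$ for $n\in\N$. By Proposition~\ref{gonshor}, every $\log_k\eta_n$ is a leader, and $\eta_0\gg\eta_1\gg\cdots$. For $I\subseteq H\subseteq\N$ with $I$ infinite, put
\[
s_I:=\sum_{n\in I}\eta_n,\qquad K_{I,H}:=\big\langle\{s_I\}\cup\{\eta_n:n\in H\}\big\rangle,\qquad K_I:=K_{I,\N}.
\]

\begin{lemma}\label{fields}\
\begin{enumerate}[(i)]
\item The exponential classes that meet $K_{I,H}$ are those of the $\eta_n$ with $n\in H$.
\item $K_I$ is isomorphic to $\langle\eta_n:n\in\N\rangle$ as a model of $T\anexp$.
\item $K_{I,H}$ is truncation closed, and it has an initial embedding $\jmath$ into $\No$ with $\jmath^{-1}(\Oz)=\Oz\cap K_{I,H}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\in I$ put $\xi_n:=\sum_{j\in I,\,j\ge n}\eta_j$, and for $n\in H\setminus I$ put $\xi_n:=\eta_n$. If $n<n'$ are consecutive in $I$, then $\eta_n=\xi_n-\xi_{n'}$. So the $\xi_n$ generate $K_{I,H}$. Since $\xi_n\asymp\eta_n$, both (i) and (ii) follow from Lemma~\ref{classes}.

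For (iii), let $\fM_0$ be the divisible group generated by the leaders $\log_k\eta_n$ with $k\in\N$ and $n\in H$. Let $A_0$ be the smallest analytically closed field containing $\fM_0$ and $s_I$. It contains all truncations of $s_I$. Recursively, let $\fM_{j+1}$ consist of the exponentials of the purely infinite members of $A_j$, and let $A_{j+1}$ be the smallest analytically closed field containing $A_j\cup\fM_{j+1}$. By induction and Proposition~\ref{dmm}, each $A_j$ is truncation closed, and
\[
\fM_j\subseteq A_j\subseteq\R((\fM_j)),\qquad\log\fM_j\subseteq A_j,\qquad\fM_j\subseteq\fM_{j+1}.
\]
The union $A$ of the $A_j$ is analytically closed. It is closed under $\exp$ by Proposition~\ref{gonshor}. It is closed under $\log$ because each positive member is $r\fm(1+\epsilon)$ with $r$ real, $\fm$ in some $\fM_j$, and $\epsilon\in A$ infinitesimal. Hence $A=K_{I,H}$.

Put $\fM:=\bigcup_j\fM_j$. Then $\R((\fM))$ is a logarithmic Hahn subfield of $\No$, and so it is a transserial Hahn field by~\cite[Proposition 7.2]{EK}. Moreover, $A$ is a truncation closed exponential subfield of it that contains $\fM$. Under these hypotheses, \cite[Corollary 8.1 and the proof of Theorem 9.1]{EK} gives an ordered field embedding of $\R((\fM))$ into $\No$ that maps $A$ onto an initial subfield. This embedding fixes $\R$, sends leaders to leaders, and preserves infinite sums and logarithms. So it preserves the restricted analytic functions, and it both preserves and reflects membership in $\Oz$.
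\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $K:=\langle\eta_n:n\in\N\rangle$. By Lemma~\ref{fields}, for each infinite $I\subseteq\N$ there is an initial embedding $\imath$ of $K$ such that $(K[i],\exp_\imath)$ is isomorphic to
\[
F_I\ :=\ \big(K_I[i],\,E_{\Oz\cap K_I}\big).
\]
For an infinite leader $\fm\in K_I$, let $c(\fm)$ be the $n$ such that $\fm$ has the exponential class of $\eta_n$. Fix $k\ge1$. The relation $c(\fn)=c(\fm)+k$ says that $\fn\ll\fm$ with exactly $k-1$ classes strictly in between. So by Proposition~\ref{define} there is a sentence $\psi_k$, independent of $I$, which says in $F_I$:
\[
\exists f\in J\ \ \forall\fp\in\Lambda\ \ \exists\fm,\fn\in\supp f\quad\big(\fm<\fp\ \text{ and }\ c(\fn)=c(\fm)+k\big).
\]
Equivalently, for some $f\in J$ the set $c(\supp f)$ contains infinitely many pairs $\{n,n+k\}$.

For $f=s_I$ this set is $I$. An arbitrary $f\in J$ lies in $K_{I,H}$ for some $H\supseteq I$ with $H\setminus I$ finite. Then $\supp f\subseteq K_{I,H}$ by Lemma~\ref{fields}(iii), and so $c(\supp f)\subseteq H$ by Lemma~\ref{fields}(i). Thus $F_I\models\psi_k$ if and only if $I$ contains infinitely many pairs $\{n,n+k\}$.

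Given a nonempty set $S$ of positive integers, let $(k_j)$ be a sequence in $S$ that takes each value in $S$ infinitely often. Put $I:=\bigcup_j\{n_j,n_j+k_j\}$, where the gaps $n_{j+1}-n_j-k_j$ are positive and tend to infinity. Then $F_I\models\psi_k$ exactly when $k\in S$. Different sets $S$ therefore give different theories.
\end{proof}

\section{Intermediate values and the axiom of choice}\label{sec:choice}

Let $K$ be a trigonometric-exponential field with additive integer part $G$, and write $\chi_G=\cos+i\sin$ on all of $K$. The \textbf{elementary functions} form the smallest ring of functions $K\to K$ that contains the constants and the identity and that contains, along with $f$, the functions
\[
\exp f,\qquad\sin f,\qquad|f|,\qquad\arcsin(\sin f).
\]
They are continuous, and the class is closed under composition. We say $G$ has the \textbf{intermediate value property} if every elementary function that changes sign on an interval has a zero in it.

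\begin{theorem}\label{T4}\
\begin{enumerate}[(i)]
\item The integer part $Z^*$ of Proposition~\ref{hyper} has the intermediate value property.
\item For $G=\Oz$, there is an elementary function that is positive at every finite argument and negative at every positive infinite one. So $\Oz$ does not have the intermediate value property.
\item Let $K$ be non-Archimedean. Suppose that $G$ has the intermediate value property, or that $\C_{\exp}$ is existentially closed in $(K[i],E_G)$. Then there is a discontinuous homomorphism from $\R$ to the circle group. This implication is provable in $\mathrm{ZF}$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{interp}
For every elementary $g$ there is an elementary $f$ such that
\[
f(n+t)\ =\ g(n)\cos\tfrac{\pi t}2+g(n+1)\sin\tfrac{\pi t}2\qquad(n\in G,\ 0\le t\le1).
\]
\end{lemma}
\begin{proof}
Put
\[
\rho(x):=x-\tfrac2\pi\arcsin\big(\sin\tfrac{\pi x}2\big),\qquad w(x):=\max\big(\cos\tfrac{\pi x}2,0\big).
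\]
Both are elementary. We have $w(x)\ne0$ exactly when $|x-n|<1$ for some $n\in4G$, and in that case $\rho(x)=n$. Since $G$ is the disjoint union of the four cosets $j+4G$, we may take
\[
f(x)\ :=\ \sum_{j=0}^3w(x-j)\,g\big(j+\rho(x-j)\big).\qedhere
\]
\end{proof}

Let $\theta:=\log(3+2\sqrt2)$, and put
\[
X(x):=\cosh\theta x,\qquad Y(x):=\tfrac1{\sqrt2}\sinh\theta x.
\]
For $n\in\Z$, the pair $(X(n),Y(n))$ is an integer solution of $X^2-2Y^2=1$, so $X(n)$ is odd. Write $\st$ for the standard part. For $b\in K$, the map $\psi_b(r):=\st\chi_G(2\pi br)$ is a homomorphism from $\R$ to the circle group.

\begin{lemma}\label{pell}
Suppose $x\in K$ is positive and infinite, with $\st\cos\pi X(x)=-1$ and $\st\cos2\pi Y(x)=1$. Then $\psi_{Y(x)}$ is discontinuous.
\end{lemma}
\begin{proof}
Put $b:=Y(x)$. Then $\psi_b(1)=1$. Since $X(x)-\sqrt2b=\exp(-\theta x)$ is infinitesimal, $\psi_b(1/\sqrt2)=-1$, and so $\psi_b(\sqrt2)=1$. Thus $\psi_b$ is nontrivial, but it is trivial on the dense subgroup $\Z+\sqrt2\Z$.
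\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Each elementary function is given by a term with parameters. The intermediate value theorem for that term is a first-order sentence true in $(\R\anexp,\Z)$. This gives (i).

Let $f$ be the function that Lemma~\ref{interp} provides for
\[
g(x)\ :=\ 1-x^2\big((1+\cos\pi X(x))+(1-\cos2\pi Y(x))\big).
\]
Then $g=1$ on $\Z$, so $f$ is positive at every finite argument. If $n\in G$ is positive and infinite and $g(n)\ge0$, then the two nonnegative summands above are infinitesimal, and Lemma~\ref{pell} applies to $n$.

For (ii), let $G=\Oz$ and write $b=b_\infty+r_0+\epsilon$. Then $\psi_b(r)=e^{2\pi ir_0r}$, which is continuous for every $b$. Hence $g(n)<0$ for all positive infinite $n\in\Oz$. So $f$ is negative at every positive infinite argument.

For (iii), fix a positive infinite $N\in G$. Suppose first that $G$ has the intermediate value property. If $g(N)\ge0$, we are done. Otherwise $f(0)>0>f(N)$, so $f$ has a zero $n+t\in(0,N)$ with $n\in G$ and $0\le t<1$. This zero is infinite. By Lemma~\ref{interp}, one of $g(n)$ and $g(n+1)$ is nonnegative, and we are done again.

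Now suppose that $\C_{\exp}$ is existentially closed in $(K[i],E_G)$. The universal statement
\[
e^{2\pi iz}=1\quad\Longrightarrow\quad e^{\pi iX(z)}=-1\ \text{ and }\ e^{2\pi iY(z)}=1
\]
has complex parameters and holds in $\C_{\exp}$. So it holds in $K[i]$, and Lemma~\ref{pell} applies to $N$. No choice has been used in the proof of (iii).
\end{proof}

\begin{corollary}
If $\mathrm{ZF}$ is consistent, then it is consistent with $\mathrm{ZF+DC}$ that no additive integer part $G$ of $\No$ has the intermediate value property or makes $\C_{\exp}$ existentially closed in $(\No[i],E_G)$.
\end{corollary}
\begin{proof}
A Baire measurable homomorphism between Polish groups is continuous~\cite[Theorem 9.10]{Ke}. By Shelah~\cite{S}, $\mathrm{ZF+DC}$ is consistent with the statement that every set of reals has the Baire property. Now apply Theorem~\ref{T4}(iii).
\end{proof}

Theorems~\ref{T1} and~\ref{T2} obtain their counterexamples from an arithmetic coincidence, which one should be able to avoid by choosing $G$ generically. What would then remain of Zilber's conjecture appears to be a problem in o-minimal geometry.

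\begin{openq}
Is there an additive integer part $G$ of $\No$ for which $(\No[i],E_G)$ is exponentially-algebraically closed?
\end{openq}

\end{document}
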